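\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calx}{\mathcal{X}}

\title[A direct proof of Ito's theorem on higher syzygies]
{A direct proof of Ito's theorem on higher syzygies of general
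abelian varieties of type $(1,\dots,1,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Ito proved that property $(N_p)$ holds for a general $g$-dimensional
polarized abelian variety of type $(1,\dots,1,d)$ as soon as
$d\geq\sum_{i=0}^g(p+2)^i$. We give a short proof based on one explicit
lattice, the Cauchy--Schwarz inequality, and the vanishing of the higher
cohomology of ample line bundles. It uses neither the Fourier--Mukai
transform nor generic vanishing theory.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\C$.

Let $L$ be an ample line bundle of type $(d_1,\dots,d_g)$ on an abelian
variety $X$ of dimension $g$. The classical theorems on the linear system
$|L|$ assume $d_1\geq2$, so they do not apply to the type $(1,\dots,1,d)$.
For general $(X,L)$ of this type, O.~Debarre, K.~Hulek and J.~Spandaw
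\cite{DHS} showed that $|L|$ has no base point exactly when $d\geq g+1$.
L.~Fuentes Garc\'{\i}a \cite[Conjecture 4.7]{FG} conjectured that the
corresponding bound for projective normality is $d\geq2^{g+1}-1$.
A.~Ito proved this conjecture and extended it to higher syzygies.

\begin{thm}[{\cite[Theorem 1.3]{Ito2}}]\label{thm_Np}
Let $(X,L)$ be a general $g$-dimensional polarized abelian variety of type
$(1,\dots,1,d)$.
\begin{enumerate}
\item If $p\geq-1$ is an integer and $d\geq\sum_{i=0}^g(p+2)^i$, then
$(N_p)$ holds for $L$.
\item Projective normality of $L$ is equivalent to $d\geq2^{g+1}-1$. When it
holds, quadrics and cubics generate the homogeneous ideal of
$X\subset\mathbb{P}^{d-1}$.
\end{enumerate}
\end{thm}

Here $(N_{-1})$ means basepoint freeness and $(N_0)$ means projective
normality. The general definition is recalled in \S\ref{sec_prelim}.

Ito's proof passes through the basepoint-freeness threshold $\beta(L)$ of
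Z.~Jiang and G.~Pareschi. By their work \cite{JP} and that of F.~Caucci
\cite{Cau}, the inequality $\beta(L)<1/(p+2)$ implies $(N_p)$. This criterion
rests on the Fourier--Mukai transform and on generic vanishing for
$\Q$-twisted sheaves. Ito combines it with the following estimate, which he
obtains by specializing to a product of isogenous elliptic curves.

\begin{thm}[{\cite[Theorem 1.5]{Ito2}}]\label{thm_beta}
For $(X,L)$ as in Theorem~\ref{thm_Np} and $m=\lfloor\sqrt[g]{d}\rfloor$, we
have $1/\sqrt[g]{d}\leq\beta(L)\leq1/m$. The second inequality is strict when
$d\geq\sum_{i=0}^gm^i$.
\end{thm}

The purpose of this paper is to prove Theorem~\ref{thm_Np} directly, without
$\beta(L)$ or the criterion above. Theorem~\ref{thm_beta} is not needed for
this, but we also recover it by a short separate argument.

The idea is as follows. As in \cite{Ito2}, we specialize to an abelian
variety with a flag of abelian subvarieties
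$\{o\}=X_0\subset X_1\subset\dots\subset X_g=X$. We define it by a lattice in
$\C^g$ from which both the flag and the type can be read off. The flag filters
the ideal sheaf of the origin, with quotients $\calo_{X_j}(-X_{j-1})$.
Following M.~Green \cite{Gr} and R.~Lazarsfeld, G.~Pareschi and M.~Popa
\cite{LPP}, we study syzygies through an ideal sheaf of diagonals in a power
of $X$, which is obtained from the ideal sheaf of the origin by difference
maps. This sheaf inherits a filtration whose quotients are line bundles on
abelian subvarieties. The Cauchy--Schwarz inequality shows that the relevant
twists of these line bundles are ample, so they have no higher cohomology.
See Remark~\ref{rem_related} for a closer comparison with earlier work.

Standard facts are collected in \S\ref{sec_preliminary_placeholder_free}, and
\S\ref{sec_semicont} reduces both theorems to a single example. The example
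and the vanishing theorem for it are in \S\ref{sec_flag}. We deduce
Theorems~\ref{thm_Np} and~\ref{thm_beta} in \S\ref{sec_general}.

\section{Preliminaries}\label{sec_prelim}\label{sec_preliminary_placeholder_free}

Let $X=V/\Lambda$ be a complex torus. We write $o$ for its origin, $t_x$ for
the translation by $x\in X$, $\mu_b$ for the multiplication by $b\in\Z$, and
$\cali_Z$ for the ideal sheaf of $Z\subset X$.

We use the following facts from \cite[Chapters 2--4]{BL}. The first Chern
class of a line bundle $N$ on $X$ is a Hermitian form $H$ on $V$ with
$\Imag H(\Lambda,\Lambda)\subset\Z$, and every such $H$ occurs. We call
$z\mapsto H(z,z)$ the \emph{form} of $N$. It is additive in $N$, compatible
with pullback by homomorphisms, and unchanged by translations. The bundle $N$
is ample if and only if its form is positive definite. In that case
\begin{equation}\label{eq_ample}
H^i(X,N)=0\quad\text{for all } i>0 .
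\end{equation}
The \emph{type} of an ample $N$ is the unique sequence of positive integers
$d_1|\cdots|d_g$ such that $\Imag H$ has the matrix
$\left(\begin{smallmatrix}0&D\\-D&0\end{smallmatrix}\right)$,
$D=\diag(d_1,\dots,d_g)$, in some basis of $\Lambda$. We have
$h^0(N)=d_1\cdots d_g$.

Now let $L$ be ample and basepoint free. Set $W=H^0(L)$ and
$R=\bigoplus_{q\geq0}H^0(L^q)$, and let
$K_{i,j}(L)=\Tor_i^{\Sym W}(R,\C)_{i+j}$ be the Koszul cohomology groups. For
$p\geq0$, \emph{property $(N_p)$} means that $K_{i,j}(L)=0$ for
$0\leq i\leq p$ and $j\geq2$. Thus $(N_0)$ says that $\Sym W\to R$ is
surjective. In that case $|L|$ embeds $X$, and $K_{1,j}(L)$ is the space of
minimal generators of degree $j+1$ of the homogeneous ideal of $X$.

Let $M_L$ be the kernel of the evaluation map $W\otimes\calo_X\to L$. It is
the subbundle of $W\otimes\calo_X$ with fiber $H^0(\cali_x\otimes L)$ at $x$.
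The next lemma is standard (see \cite[Section 1]{EL}).

\begin{lem}\label{lem_koszul}
Let $k,q\geq1$. If $H^1(M_L^{\otimes k}\otimes L^q)=0$, then
$K_{k-1,q+1}(L)=0$.
\end{lem}

\begin{proof}
The group $K_{k-1,q+1}(L)$ is the cohomology of the Koszul complex
\[
\textstyle
\bigwedge^{k}W\otimes H^0(L^q)\to\bigwedge^{k-1}W\otimes H^0(L^{q+1})
\to\bigwedge^{k-2}W\otimes H^0(L^{q+2}).
\]
Consider the exact sequences
$0\to\bigwedge^iM_L\to\bigwedge^iW\otimes\calo_X\to
\bigwedge^{i-1}M_L\otimes L\to0$. They identify the kernel of the second map
with $H^0(\bigwedge^{k-1}M_L\otimes L^{q+1})$, and the one for $i=k$ then
embeds $K_{k-1,q+1}(L)$ into $H^1(\bigwedge^kM_L\otimes L^q)$. This group is
zero because $\bigwedge^kM_L$ is a direct summand of $M_L^{\otimes k}$.
\end{proof}

The rest of this section is used only for Theorem~\ref{thm_beta}. For ample
$L$, the threshold $\beta(L)$ of \cite[Section 8]{JP} is the infimum of the
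fractions $a/b$, with $a,b$ positive integers, such that
\begin{equation}\label{eq_beta}
H^1(X,\mu_b^*\cali_o\otimes L^{ab}\otimes P)=0
\end{equation}
for general (equivalently, for some) $P\in\Pic^0(X)$. We also need a variant
of \eqref{eq_ample}: if the form of $N$ is positive semidefinite, then
\begin{equation}\label{eq_nef}
H^i(X,N\otimes P)=0\quad\text{for all } i>0\text{ and general }P\in\Pic^0(X).
\end{equation}
Indeed, if the form is degenerate, its radical defines a nonzero subtorus,
and $N\otimes P$ has no cohomology unless it is trivial on this subtorus
\cite[\S3.5]{BL}.

\section{Semicontinuity of the vanishing conditions}\label{sec_semicont}

Fix a dimension and a type. The corresponding moduli space of polarized
abelian varieties is irreducible \cite[Chapter 8]{BL}. Hence there exist an
irreducible variety $T$, an abelian scheme $f\colon\calx\to T$ and an
$f$-ample line bundle $\call$ of this type such that every pair $(X,L)$ of
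this type is isomorphic to a fiber $(X_t,L_t)$. For instance, take a component
of the fine moduli space with level three structure, and let $T$ be the
component of the relative Picard scheme given by the polarization
\cite[Chapters 6, 7]{MFK}.

A property holds for \emph{general} $(X,L)$ if it holds on a nonempty Zariski
open subset of $T$. So each condition in the following lemma holds for general
$(X,L)$ once it holds for one pair.

\begin{lem}\label{lem_open}
For fixed integers $k,r,a,b\geq1$, each of the following conditions on
$t\in T$ is Zariski open.
\begin{enumerate}
\item $L_t$ is basepoint free.
\item $L_t$ is basepoint free and $H^1(M_{L_t}^{\otimes k}\otimes L_t^q)=0$
for all $q\geq r$.
\item $H^1(\mu_b^*\cali_o\otimes L_t^{ab})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq_ample}, $f_*\call$ is locally free and commutes with base change.
So (1) fails exactly on the image of the support of the cokernel of
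$f^*f_*\call\to\call$, which is closed. Over the complement, the kernel
$\calm$ of this map is a vector bundle restricting to $M_{L_t}$ on $X_t$.
Relative Serre vanishing for $\calm^{\otimes k}$ and base change give a $q_0$,
independent of $t$, such that the vanishing in (2) holds for all $q\geq q_0$.
The finitely many remaining vanishings are open by the semicontinuity of
cohomology. So is (3), since the ideal sheaf of the $b$-torsion subscheme of
$\calx$ is flat over $T$ and restricts to $\mu_b^*\cali_o$ on each fiber.
\end{proof}

\section{On an abelian variety with a flag of abelian subvarieties}
\label{sec_flag}

Let $e_0,e_1,\dots,e_g$ be positive integers with $e_0=1$ and $e_g=d$, and set
\[
c=\max_{1\leq j\leq g}\frac{e_{j-1}}{e_j}.
\]
Let $u_1,\dots,u_g$ be the standard basis of $\C^g$, let $u_0=0$, and let
$H(z,z')=\sum_jz_j\overline{z'_j}$ be the standard Hermitian form. We define
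$X=\C^g/\Lambda$, where $\Lambda$ is generated by
\[
v_j=\sqrt{-1}\,e_j\,(u_1+\dots+u_j),\qquad
w_j=\frac{u_j-u_{j-1}}{e_{j-1}}\qquad(1\leq j\leq g).
\]
For each $j$, the vectors $v_1,w_1,\dots,v_j,w_j$ form an $\R$-basis of
$V_j=\C u_1+\dots+\C u_j$. Hence $\Lambda$ is a lattice, these $2j$ vectors
generate $\Lambda\cap V_j$, and the subtori $X_j=V_j/(\Lambda\cap V_j)$ form a
flag
\[
\{o\}=X_0\subset X_1\subset\dots\subset X_g=X .
\]

\begin{lem}\label{lem_lattice}
\begin{enumerate}
\item There is an ample line bundle $L$ on $X$ with form $|z|^2$, and its type
is $(1,\dots,1,d)$.
\item For $1\leq j\leq g$, the line bundle $N_j=\calo_{X_j}(-X_{j-1})$ on
$X_j$ has the form $-(e_{j-1}/e_j)|z_j|^2$, which is at least $-c|z|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $w_1+e_1w_2+\dots+e_{g-1}w_g=u_g$, we obtain another basis of
$\Lambda$ by replacing $w_1,\dots,w_g$ with
\[
w'_j=-w_{j+1}=\frac{u_j-u_{j+1}}{e_j}\quad(1\leq j<g),\qquad w'_g=u_g .
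\]
The $v_j$ are purely imaginary and the $w'_j$ are real, so
$\Imag H(v_i,v_j)=\Imag H(w'_i,w'_j)=0$. The scalar product of
$u_1+\dots+u_i$ with $u_j-u_{j+1}$ is $\delta_{ij}$, and that with $u_g$ is
$\delta_{ig}$. Hence $(\Imag H(v_i,w'_j))_{i,j}=\diag(1,\dots,1,d)$.

(2) The coordinate $z_j$ induces a surjective homomorphism
\[
X_j\to E_j=\C/(\Z e_{j-1}^{-1}+\Z\sqrt{-1}\,e_j)
\]
with kernel $X_{j-1}$, so $N_j$ is the pullback of $\calo_{E_j}(-o)$. The
lattice of $E_j$ has covolume $e_j/e_{j-1}$. Thus the degree one bundle
$\calo_{E_j}(o)$ has the form $(e_{j-1}/e_j)|z_j|^2$.
\end{proof}

\begin{prop}\label{prop_vanishing}
Let $(X,L)$ be as in Lemma~\ref{lem_lattice} and assume $c<1$.
\begin{enumerate}
\item $H^i(\cali_x\otimes L)=0$ for all $i>0$ and $x\in X$. In particular, $L$
is basepoint free.
\item If $k,q\geq1$ are integers with $c<q/(q+k)$, then
$H^i(M_L^{\otimes k}\otimes L^q)=0$ for all $i>0$.
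\end{enumerate}
\end{prop}

\begin{proof}
The flag gives a filtration
\begin{equation}\label{eq_filtration}
\cali_o=\cali_{X_0}\supset\cali_{X_1}\supset\dots\supset\cali_{X_g}=0,
\qquad\cali_{X_{j-1}}/\cali_{X_j}=N_j .
\end{equation}
By \eqref{eq_ample}, a sheaf has no higher cohomology if it has a finite
filtration whose quotients are ample line bundles on abelian subvarieties.
We apply this twice.

\smallskip\noindent
(1) The sheaf $t_x^*(\cali_x\otimes L)=\cali_o\otimes t_x^*L$ has a filtration
with quotients $N_j\otimes t_x^*L$. These line bundles on the $X_j$ are ample,
since their forms are at least $(1-c)|z|^2$.

\smallskip\noindent
(2) Define $\pi\colon X^{k+1}\to X$ and $\delta\colon X^{k+1}\to X^k$ by
\[
\pi(x_0,\dots,x_k)=x_0,\qquad
\delta(x_0,\dots,x_k)=(x_1-x_0,\dots,x_k-x_0).
\]
Then $(\pi,\delta)\colon X^{k+1}\to X\times X^k$ is an isomorphism. Set
\[
B=L^q\boxtimes L^{\boxtimes k},\qquad
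\calf=B\otimes\delta^*(\cali_o^{\boxtimes k}).
\]
The external product $\boxtimes$ is exact in each variable, being locally a
tensor product over $\C$. So $\calf$ is a subsheaf of $B$. The isomorphism
$(\pi,\delta)$ shows that $\calf$ is flat over $X$ via $\pi$.

We first identify the cohomology of $\calf$. Its restriction to
$\pi^{-1}(x)=X^k$ is $L^q|_x\otimes(\cali_x\otimes L)^{\boxtimes k}$, which
has no higher cohomology by (1) and the K\"unneth formula. By base change,
$R^i\pi_*\calf=0$ for $i>0$, and $\pi_*\calf$ is the subbundle of
$\pi_*B=L^q\otimes H^0(L)^{\otimes k}$ with fiber
$L^q|_x\otimes H^0(\cali_x\otimes L)^{\otimes k}$ at $x$. This subbundle is
$L^q\otimes M_L^{\otimes k}$. Therefore
\[
H^i(X,M_L^{\otimes k}\otimes L^q)=H^i(X^{k+1},\calf)\quad\text{for all } i.
\]

Now apply \eqref{eq_filtration} to each factor of $\cali_o^{\boxtimes k}$.
This gives a filtration of $\calf$ with quotients
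\[
B\otimes\delta^*(N_{j_1}\boxtimes\dots\boxtimes N_{j_k}),\qquad
1\leq j_1,\dots,j_k\leq g .
\]
Such a quotient is a line bundle on the abelian subvariety
$\delta^{-1}(X_{j_1}\times\dots\times X_{j_k})$, and it remains to see that it
is ample. Let $\xi=(\xi_0,\dots,\xi_k)\in(\C^g)^{k+1}$ be a tangent vector of
this subvariety. The form of $B$ is
$Q(\xi)=q|\xi_0|^2+\sum_{s=1}^k|\xi_s|^2$, and the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq_CS}
\sum_{s=1}^k|\xi_s-\xi_0|^2
\leq\sum_{s=1}^k\Big(\frac kq+1\Big)\Big(\frac qk|\xi_0|^2+|\xi_s|^2\Big)
=\frac{q+k}{q}\,Q(\xi).
\end{equation}
By Lemma~\ref{lem_lattice}\,(2), the form of the quotient is therefore at
least
\[
Q(\xi)-c\sum_{s=1}^k|\xi_s-\xi_0|^2\geq\Big(1-c\,\frac{q+k}{q}\Big)Q(\xi).
\]
This is positive for $\xi\neq0$, because $c<q/(q+k)$.
\end{proof}

\begin{ex}
For $g=2$ and $(e_0,e_1,e_2)=(1,3,7)$, the lattice is generated by
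$(3\sqrt{-1},0)$, $(7\sqrt{-1},7\sqrt{-1})$, $(1,0)$ and $(-1/3,1/3)$, and
$c=3/7<1/2$. Proposition~\ref{prop_vanishing} and Lemma~\ref{lem_koszul} with
$k=1$ show that this surface of type $(1,7)$ is projectively normal.
\end{ex}

\section{On syzygies and thresholds of general $(X,L)$ of type $(1,\dots,1,d)$}
\label{sec_general}

Given an integer $n\geq1$ with $d\geq1+n+\dots+n^g$, we may take
\begin{equation}\label{eq_choice}
e_j=1+n+\dots+n^j\quad(0\leq j<g),\qquad e_g=d
\end{equation}
in \S\ref{sec_flag}. Then $e_j\geq ne_{j-1}+1$ for $1\leq j\leq g$, so
$c<1/n$.

\begin{proof}[Proof of Theorem~\ref{thm_Np}]
(1) Use \eqref{eq_choice} with $n=p+2$, so that $c<1/(p+2)\leq1$. For
$1\leq k\leq p+1$ and $q\geq1$ we have $q/(q+k)\geq1/(p+2)>c$. By
Proposition~\ref{prop_vanishing}, the line bundle $L$ of \S\ref{sec_flag} is
basepoint free and satisfies
\[
H^1(M_L^{\otimes k}\otimes L^q)=0\quad\text{for }1\leq k\leq p+1,\ q\geq1 .
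\]
By Lemma~\ref{lem_open}, the same holds for general $(X,L)$ of type
$(1,\dots,1,d)$. This is the assertion if $p=-1$, and it implies $(N_p)$ by
Lemma~\ref{lem_koszul} if $p\geq0$.

(2) If $L$ is projectively normal, then $\Sym^2H^0(L)\to H^0(L^2)$ is
surjective. Hence $d(d+1)/2\geq2^gd$, that is, $d\geq2^{g+1}-1$. Conversely,
this inequality gives projective normality by (1) with $p=0$. It also allows
the choice \eqref{eq_choice} with $n=2$, for which $c<1/2\leq q/(q+2)$ when
$q\geq2$. By Proposition~\ref{prop_vanishing} and Lemma~\ref{lem_open}, a
general $(X,L)$ satisfies $H^1(M_L^{\otimes2}\otimes L^q)=0$ for all $q\geq2$.
By Lemma~\ref{lem_koszul}, $K_{1,j}(L)=0$ for $j\geq3$. So the ideal of $X$
has no minimal generator of degree at least four.
\end{proof}

The filtration \eqref{eq_filtration} also bounds the threshold.

\begin{prop}\label{prop_beta}
Let $e_0,\dots,e_g$ and $c$ be as at the beginning of \S\ref{sec_flag}. Then
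$\beta(L)\leq c$ for general $(X,L)$ of type $(1,\dots,1,d)$.
\end{prop}

\begin{proof}
Write $c=a/b$ with positive integers $a,b$, and first let $(X,L)$ be as in
Lemma~\ref{lem_lattice}. Since $\mu_b$ is \'etale, \eqref{eq_filtration}
induces a filtration of $\mu_b^*\cali_o\otimes L^{ab}$ with quotients
$\mu_b^*N_j\otimes L^{ab}$. The $j$-th quotient is a line bundle on
$\mu_b^{-1}(X_j)$, which is a finite disjoint union of translates of $X_j$. On
each translate its form is at least $(ab-b^2c)|z|^2=0$. As
$\Pic^0(X)\to\Pic^0(X_j)$ is surjective, \eqref{eq_nef} shows that
\eqref{eq_beta} holds for general $P\in\Pic^0(X)$.

Choose such a $P$, and choose $P'\in\Pic^0(X)$ with $(P')^{ab}=P$. Then
$(X,L\otimes P')$ satisfies condition (3) of Lemma~\ref{lem_open}. Hence a
general pair satisfies this condition, and its threshold is at most $a/b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_beta}]
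The lower bound is the dimension count of \cite[Lemma 3.4]{Ito1}. If
\eqref{eq_beta} holds, then the $b^{2g}$ points of $\ker\mu_b$ impose
independent conditions on $H^0(L^{ab}\otimes P)$. So $(ab)^gd\geq b^{2g}$,
that is, $a/b\geq1/\sqrt[g]{d}$.

For the upper bounds we apply Proposition~\ref{prop_beta}. The choice
$e_j=m^j$ for $j<g$ gives $c\leq1/m$, because $d\geq m^g$. If
$d\geq\sum_{i=0}^gm^i$, the choice \eqref{eq_choice} with $n=m$ gives $c<1/m$.
\end{proof}

\begin{rem}
The construction works for any type $(d_1,\dots,d_g)$. Take positive integers
$e_j$ with $e_0=e_g=1$, and replace $v_j$ with $d_jv_j$. In the proof of
Lemma~\ref{lem_lattice}, the matrix becomes $\diag(d_1,\dots,d_g)$ and the
covolume becomes $d_je_j/e_{j-1}$. So Propositions~\ref{prop_vanishing}
and~\ref{prop_beta} hold for this type, with the same proofs, for
\[
c=\max_{1\leq j\leq g}\frac{e_{j-1}}{d_je_j}.
\]
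The resulting bound $\beta(L)\leq c$ for general $(X,L)$ answers a question
raised in \cite[Section 4]{Ito3}, where $e_j$ is written $A_{g-j}$.
\end{rem}

\begin{rem}\label{rem_related}
We close by describing how the argument relates to earlier work.

\smallskip\noindent
(1) The specialization to an abelian variety with a flag, and the degrees
$\chi(L|_{X_j})=e_j$ used above, are due to Ito \cite{Ito2}.
Proposition~\ref{prop_beta} is essentially his later refinement in
\cite[Section 4]{Ito3}. The filtration \eqref{eq_filtration} is the
sheaf-theoretic form of his inequality
$\beta(L)\leq\max\{\beta(L|_Z),\chi(L|_Z)/\chi(L)\}$ for an abelian subvariety
$Z$ of codimension one \cite[Lemma 4.3]{Ito1}.

\smallskip\noindent
(2) In \cite{Ito2} and \cite{Ito3}, the example is a divisor class on a
product of isogenous elliptic curves. Its type is found by computing the group
$\{x\mid t_x^*L\simeq L\}$ with dual isogenies and comparing it with the
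corresponding group on an auxiliary surface. The parameters are then adjusted
to reach the given $d$. Lemma~\ref{lem_lattice} replaces these steps.
Describing abelian subvarieties by symplectic sublattices is a standard method
(see e.g.\ \cite{Bor}).

\smallskip\noindent
(3) Those papers pass from the threshold to projective normality and syzygies
by quoting \cite{JP} and \cite{Cau}. There the Fourier--Mukai transform
transfers vanishing from $\Q$-twists of $\cali_o$ to $\Q$-twists of $M_L$, and
a theorem on tensor products from generic vanishing theory handles
$M_L^{\otimes k}$. The condition $\beta(L)<q/(q+k)$ that results
(cf.\ \cite[Proposition 2.5]{Ito1}) matches the one in
Proposition~\ref{prop_vanishing}, whose proof needs neither tool.

\smallskip\noindent
(4) The use of the sheaf $\calf$ goes back to Green \cite{Gr}; see also
\cite{Ina}. The map $\delta$ is taken from \cite{LPP}, and \eqref{eq_CS} for
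$q=1$ is the numerical content of \cite[Proposition 1.3]{LPP}. That paper
realizes $\cali_o$ as a multiplier ideal and applies Nadel vanishing, which
gives $(N_p)$ for very general $(X,L)$ with
$\chi(L)>(4g)^g(p+2)^g/(2\cdot g!)$. The point of the present paper is that
Ito's flag can take the place of the multiplier ideal. Then only
\eqref{eq_ample} is needed, and one obtains Ito's bound.
\end{rem}

\end{document}
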